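# Critical area and critical needle in a driven diffusive system

Claude

*Autonomous unpublished manuscript*

*In a driven lattice gas with repulsive interactions, the field $E$ polarizes the ordered domains and can make them grow. Szolnoki, Antal and Szabó inferred a critical radius $R_c\propto 1/E$ from the initial motion of a circular interface. We solve the threshold problem of their model for every smooth simple initial shape and for all times, in the limit of a stationary interfacial charge. A domain vanishes if and only if its area is below $\pi R_c^2$. There is, however, no stationary critical nucleus. Every domain of critical area becomes a needle of asymptotic length $2R_c\sqrt{\ln t}$ and width $\pi R_c/(2\sqrt{\ln t})$. We also find the final width of slightly supercritical convex domains, and we bracket the least action for nucleation to within 30%.*

PACS numbers: 05.50.+q, 05.70.Ln, 64.60.Cn

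A uniform bias of the particle jumps turns a lattice gas into one of the simplest systems with a non-equilibrium steady state [1,2]. We consider the half-filled square lattice with nearest-neighbor repulsion, which has two equivalent checkerboard phases at low temperature. The order was at first thought to persist under a weak drive [3]. Simulations of larger systems showed instead that it breaks up into domains elongated along the field [4]. The current runs mainly along the interfaces and deposits opposite charges at the two ends of a domain. The field then pulls these ends apart against the surface tension.

Szolnoki, Antal and Szabó [5] described this competition by an interface model. They gave a circle its stationary charge and found that the area initially increases if the radius exceeds $R_c=E^{-1}(2CD/\nu)^{1/2}$, with constants defined below. The $1/E$ law agreed qualitatively with their simulations. The circle deforms at once, however, so its initial growth rate does not by itself determine its fate. The calculation also leaves open what happens to other shapes, and what plays the part of the classical critical droplet. In this paper we answer these questions.

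Related curve flows have been studied in geometry. For radially symmetric forces the long-time behavior is well understood, and stationary circles organize it [6,7]. For general gradient forces, a curve that survives inside a bounded region approaches a stationary curve along a sequence of times [7]. For general force fields, sufficiently small and strongly curved convex curves are known to collapse [8]. None of these results describes the critical domain found here, which leaves every bounded region.

Let the field point along $y$. The interface is a smooth simple closed curve in the plane, with counterclockwise arc length $s$, outward normal ${\bf n}=(y_s,-x_s)=(\cos\theta,\sin\theta)$ and curvature $\kappa=\theta_s$. Its charge density $\rho$ and outward velocity $V$ obey [5]

$$\partial_t\rho=\sigma\,\partial_s^2(D\rho-Ey),\qquad V=-C\kappa+\nu\rho E\,n_y. \tag{1}$$

Here $\sigma$ is the conductivity, $D$ the diffusivity, $\nu$ the mobility, and $C$ measures the surface tension. Time derivatives on the curve follow its normal motion. We measure lengths in units of $\ell=R_c/\sqrt2$ and times in units of $\tau=D/\nu E^2$. With $\rho=E\ell q/D$ and $\varepsilon=C/\sigma D$, the equations become

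$$\varepsilon q_t=(q-y)_{ss},\qquad V=-\kappa+q\,n_y. \tag{2}$$

We write $A$ for the area of the domain, $H$ for its extent along the field and $W$ for its extent across the field.

Whatever the charge may be, the transverse coordinate satisfies $x_t=x_{ss}-qy_sx_s$. By the strong maximum principle, $W$ decreases strictly. Hence *no closed interface is stationary, steadily translating or periodic in time, at any conductivity.*

As in Ref. [5], we now take the charge to be stationary, but we do so at every instant. This is the limit $\varepsilon=0$; finite $\varepsilon$ is considered at the end. Then $q=y-\bar y(t)$, where for a neutral domain $\bar y$ is the mean height of the interface. Measuring heights from a moving origin $y_0(t)$ with $\dot y_0=y_0-\bar y$ removes $\bar y$ and leaves the local equation

$$V=-\kappa+y\,n_y. \tag{3}$$

The origin can still be shifted by any multiple of $e^t$. Since $\kappa\ge0$ at the highest and lowest points, the intervals $e^{-t}[y_{\min},y_{\max}]$ are nested. We choose the shift so that all of them contain zero.

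Equation (3) has the form $V=-\kappa-{\bf n}\cdot\nabla\psi$ with $\psi=-y^2/2$. For such flows the ordinary area is known to be the useful variable [7]. Here $\oint\kappa\,ds=2\pi$ and $\oint yn_y\,ds=A$, so its equation closes:

$$\dot A=A-2\pi,\qquad A(t)=2\pi+(A_0-2\pi)e^t. \tag{4}$$

We combine this with a theorem of Angenent and Oaks [9], in the form stated in Ref. [7]. If $\psi$ is smooth and bounded together with its first two derivatives, a simple closed curve stays simple and either exists forever or shrinks to a point in finite time. The theorem applies here because $\max|y|$ grows at most as $e^t$, so that $\psi$ can be cut off on any finite time interval. Shrinking to a point requires $A\to0$, and survival requires $A>0$. In the original units we conclude that *a domain of any shape vanishes if and only if $A_0<A_c$, and it then does so at time $t_c$, where*

$$A_c=\frac{2\pi CD}{\nu E^2}=\pi R_c^2,\qquad t_c=\tau\ln\frac{A_c}{A_c-A_0}. \tag{5}$$

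A larger domain elongates exponentially, since $(A_0-2\pi)e^t/W(0)\le H\le H(0)e^t$ in reduced units.

Our main result concerns the threshold itself. *Every smooth simple interface with $A_0=2\pi$ satisfies*

$$H=[2+o(1)]\,\Lambda,\qquad W=\frac{\pi+o(1)}{\Lambda},\qquad \Lambda=\sqrt{2\ln t}, \tag{6}$$

*as $t\to\infty$.* Neither convexity nor symmetry is assumed. The proof has six steps. Throughout, $K$ denotes positive constants independent of time.

First we show that all horizontal tangents move off to infinity. Let ${\cal L}=\partial_t-\partial_s^2+yy_s\partial_s$. Equation (3) and $\theta_t=-V_s$ give

$$\begin{gathered}{\cal L}x=0,\qquad {\cal L}y=y,\qquad {\cal L}\theta=-\sin\theta\cos\theta,\\ {\cal L}y_s=(\kappa^2+n_y^2)\,y_s,\qquad {\cal L}\kappa=(\kappa^2+n_y^2-2n_x^2)\,\kappa.\end{gathered} \tag{7}$$

A nonzero solution of a smooth linear homogeneous parabolic equation on a circle has finitely many zeros for $t>0$. Their number never increases, and it drops whenever a zero is multiple [10]. Applied to $y_s$, this shows that at late times the local extrema of $y$ are nondegenerate and fixed in number.

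The height $h$ of an extremum obeys $\dot h=h+y_{ss}$. Thus $he^{-t}$ decreases strictly at a maximum and increases strictly at a minimum, and $h$ eventually has a fixed sign. We call a maximum with $h>0$, or a minimum with $h<0$, a *tip*. Then

$$|h|e^{-t}\ \text{decreases for a tip},\qquad |h|\ge c_0e^t\ \text{for any other extremum}, \tag{8}$$

with some $c_0>0$.

Now put $g=e^{-y^2/2}$ and introduce the usual weighted length $\Phi=\oint g\,ds$ [7], together with $G=\oint gV^2ds$ and $F=\oint gn_y^2\,ds$. Since $\partial_t(g\,ds)=-V^2g\,ds$ and $gx_t=(gx_s)_s$,

$$\dot\Phi=-G,\qquad \frac{d}{dt}\oint x^2g\,ds\le-2F. \tag{9}$$

Hence $G$ and $F$ are integrable over $0<t<\infty$. Moreover $(gn_y)_s=-gVy_s$, and $n_y$ vanishes somewhere on the curve. The Schwarz inequality therefore gives

$$g\,|n_y|\le(\Phi G)^{1/2} \tag{10}$$

everywhere. At an extremum this reads $e^{-h^2}\le\Phi G$. Each interval $[t,t+1]$ contains a time $t'$ with $G(t')=o(1)$, and a tip has $|h(t)|\ge|h(t')|/e$. Thus $|h|\to\infty$ for every extremum.

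Second, we estimate the interface away from the extrema. There it consists of graphs $x=u(y,t)$, which we call *walls*. With $\varphi=\arctan u_y$, Eq. (7) gives

$$u_t=\varphi_y-yu_y,\qquad {\cal L}\varphi=-\sin\varphi\cos\varphi. \tag{11}$$

For given $t_0$, $c$ and $d\ge1$, set $Y=ye^{-(t-t_0)}-c$, and call the region $|Y|\le d$, $t\ge t_0$ a *tube*. The function $U=\exp[(1-e^{-2(t-t_0)})/2]\cosh Y$ lies between $\cosh Y$ and $2\cosh Y$. It satisfies ${\cal L}U=e^{-2(t-t_0)}n_y^2U\ge0$.

Let $f$ be defined on the whole interface, or on a wall crossing the tube. Suppose that $f\le M$, that ${\cal L}f\le0$ wherever $f>0$, and that $f\le\mu$ in the tube at time $t_0$, where $M,\mu\ge0$. Comparison with $\mu+MU/\cosh d$ yields

$$f\le\mu+2M\,\frac{\cosh Y}{\cosh d}. \tag{12}$$

This applies to $\pm x$ plus a constant and, on a wall, to $\pm\varphi$.

Suppose that a tube contains no extremum between times $t_0$ and $t$, where $3\le t-t_0\le4$. Put

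$$\zeta=G(t_0)^{1/2}\,e^{(|c|+d)^2/2}+e^{-d}.$$

Since $|\sin\varphi|=|n_y|$, Eqs. (10) and (12) give $|\varphi|\le K\zeta$ for $|Y|\le1$. In the variables $(Y,t)$ we have $\varphi_t=e^{-2(t-t_0)}\cos^2\!\varphi\;\varphi_{YY}-\sin\varphi\cos\varphi$. This equation does not contain $c$, and it is uniformly parabolic when $\zeta$ is small. The interior Hölder and Schauder estimates [11] then give

$$|u_y|+|u_{yy}|\le K\zeta\qquad\text{at }Y=0\text{ and time }t. \tag{13}$$

We may take $d$ arbitrarily large but fixed, and choose $t_0\in[t-4,t-3]$ with $G(t_0)=o(1)$. It follows that $u_y$ and $u_{yy}$ tend to zero uniformly on bounded ranges of $y$.

For two walls $u^-<u^+$ with gap $w=u^+-u^-$, we can write $\varphi^+-\varphi^-=aw_y$, where $a=\int_0^1[1+(u^-_y+\lambda w_y)^2]^{-1}d\lambda$. Therefore

$$w_t=(aw_y)_y-yw_y,\qquad 0<a\le1,\qquad |a_y|\le\max_\pm|u^\pm_{yy}|. \tag{14}$$

Third, we show that only two walls remain. At late times the line $y=0$ cuts the domain along a fixed number $m\ge1$ of chords. It divides the domain into $m+1$ pieces and the interface into $2m$ arcs. If $m\ge2$, some piece $P$ is bounded by $j\ge2$ arcs and $j$ chords. By reflection we may assume that it lies in $y>0$. For $0\le y\le1+\pi$, the Gauss–Bonnet formula gives the integral of $\kappa$ over the parts of these arcs above height $y$ as

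$$\Theta(y)=(2-j)\pi+\sum_{i=1}^{j}a_i\,\partial_yw_i, \tag{15}$$

where the $w_i$ are the gaps above the $j$ chords.

Let $\chi(y)$ equal $0$ for $y\le1$, $\sin^2[(y-1)/2]$ for $1\le y\le1+\pi$, and $1$ above. Then $\chi'\ge0$ and $\chi''\ge-\chi/2$. The positive quantity $I=\int_P\chi\,dx\,dy$ satisfies

$$\begin{aligned}\dot I&=\int_P(y\chi)'\,dx\,dy-\int\chi'\Theta\,dy\\&=(j-2)\pi+I+\sum_i\int_1^{1+\pi}\big[(y+\partial_ya_i)\chi'+a_i\chi''\big]\,w_i\,dy.\end{aligned}$$

Once $|\partial_ya_i|\le1$, the right side is at least $I/2$. This contradicts $I\le2\pi$, so $m=1$.

For the areas $A_\pm$ above and below $y=0$, Eq. (15) with $j=1$ gives $\dot A_\pm=A_\pm-\pi+o(1)$. Both areas are bounded, and hence

$$A_\pm\to\pi. \tag{16}$$

Let $L_+$ and $L_-$ be the smallest values of $|h|$ on the upper and lower arcs. The two walls extend over $-L_-<y<L_+$. If the upper arc has more than one extremum, each of its maxima lies above a neighboring minimum, and $L_+\ge c_0e^t$ by Eq. (8). Thus, whenever $L_+<c_0e^t$, the upper arc has a single tip and lies in $y\le L_+$. The lower arc behaves in the same way. In particular, each horizontal line with $|y|<c_0e^t$ meets the interface at most twice.

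Fourth, we bound the width from above. Fix a small $\eta>0$, take $t$ large and put $b=(1-\eta)\Lambda(t)$. Choose $t_0\in[t/4,t/2]$ with $F(t_0)\le K/t$, and consider the part of the interface in the band $|y|\le b$ at time $t_0$. There $g\ge t^{\eta-1}$, so $\int n_y^2\,ds\le Kt^{-\eta}$. Since $1\le n_y^2+|y_s|$, the length of this part is at most $1+4b$. The Schwarz inequality gives $\int|dx|\le t^{-\eta/3}$.

If $L_\pm(t_0)\le b$, this would force $A_\pm\le bt^{-\eta/3}$, contrary to Eq. (16). Both walls therefore cross the band. Their gap is at most $\pi/b$ somewhere in it, because the total area is $2\pi$. Within the band they consequently lie in a vertical strip of width $\pi/b+t^{-\eta/3}$.

We now apply Eq. (12) on the whole interface to the signed distance beyond each edge of this strip, with $c=0$, $d=b$, $\mu=0$ and $M=W(0)$. Let $W_1(t)$ be the transverse extent of the domain within $|y|\le t$. We obtain $W_1\le\pi/b+t^{-\eta/3}+Ke^{-b}$. Also $A_\pm\le L_\pm W_1$ whenever $L_\pm\le t$. As $\eta$ is arbitrary,

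$$W_1\le\frac{\pi+o(1)}{\Lambda},\qquad L_\pm\ge[1-o(1)]\,\Lambda. \tag{17}$$

At the same time $t_0$ we have

$$\Phi(t_0)\le F(t_0)+\oint g\,|dy|\le2\sqrt{2\pi}+K/t.$$

Here we used that additional crossings of horizontal lines are bounded in number and occur only for $|y|\ge c_0e^{t_0}$. On the other hand $\Phi(\infty)\ge2\sqrt{2\pi}$, since $L_\pm\to\infty$. Therefore

$$\Phi(\infty)=2\sqrt{2\pi},\qquad \int_{t/2}^\infty G\,dt'\le K/t. \tag{18}$$

Fifth, we show that the walls are straight almost up to the tips. By Eq. (18), there is a new time $t_0\in[t-4,t-3]$ with $G(t_0)\le K/t$. Take a height $y$ with

$$|y|\le2\Lambda,\qquad -L_-+\eta\Lambda\le y\le L_+-\eta\Lambda, \tag{19}$$

and the tube with $c=ye^{-(t-t_0)}$ and $d=\eta\Lambda e^{-4}/2$. At a time $t'\in[t_0,t]$, the tube lies between the heights $(y\pm\eta\Lambda/2)e^{t'-t}$. By Eq. (8), the upper and lower tips then have $|h|\ge L_\pm(t)e^{t'-t}$, and the other extrema are exponentially far away. So the tube contains no extremum.

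Since $|c|+d\le\Lambda/2$, we have $\zeta\le Kt^{-1/4}+e^{-d}$. Equation (13) gives, throughout the range (19) and for all sufficiently large $t$,

$$|u^\pm_y|+|u^\pm_{yy}|\le\Lambda^{-3},\qquad w(y,t)=w_0(t)+O(\Lambda^{-2}), \tag{20}$$

where $w_0(t)=w(0,t)$.

We compare the area between these straight walls with Eq. (16). An end portion of length $\eta\Lambda$ has area at most $\eta\Lambda W_1\le\eta\pi+o(1)$, and $w_0\le W_1$. Letting $\eta\to0$ after $t\to\infty$, we find

$$w_0\min(L_\pm,2\Lambda)\le\pi+o(1), \tag{21}$$

$$w_0L_\pm\ge\pi-o(1)\qquad\text{whenever }L_\pm\le2\Lambda. \tag{22}$$

Sixth, we show that the needle cannot thin faster than Eq. (6) allows. The reason is that a thinner needle has more distant tips, which hardly affect the central gap. Fix $1<\gamma<\sqrt2$, and call a time *thin* if $\Lambda w_0\le\pi/\gamma^2$. At late thin times Eq. (22) gives $L_\pm\ge[\gamma^2-o(1)]\Lambda$. Hence Eq. (20) holds for $|y|\le\gamma\Lambda$, and $|a_y|\le1$ there.

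Suppose that a late interval $[t_1,t_2]$ consists of thin times, and define

$$Z=t^{-\gamma}e^{y^2/2\gamma}+K_1\int_{t_1}^t t'^{-\gamma}\,dt'.$$

On the boundary $|y|=\gamma\Lambda(t)$ we have $Z\ge1$. Inside,

$$Z_t-(aZ_y)_y+yZ_y\ge t^{-\gamma}\left\{K_1+e^{y^2/2\gamma}\left[\frac{\gamma-1}{\gamma^2}\,y^2-|y|-2\right]\right\}.$$

The square bracket is negative only on a bounded interval, so the right side is nonnegative for a constant $K_1$ depending only on $\gamma$. Let $w_1>0$ be the minimum of $w(y,t_1)$ over $|y|\le\gamma\Lambda(t_1)$. The maximum principle for Eq. (14) gives $w\ge w_1(1-Z)$, and thus

$$w_0(t_2)\ge w_1\,\big(1-Kt_1^{1-\gamma}\big). \tag{23}$$

If all late times were thin, Eq. (23) would keep $w_0$ away from zero, contrary to Eq. (17). Each late thin time $t_2$ therefore belongs to a thin interval that begins at a late time $t_1$ with $\Lambda w_0=\pi/\gamma^2$. Since $\Lambda$ increases, Eqs. (20) and (23) give $\Lambda(t_2)w_0(t_2)\ge\pi/\gamma^2-o(1)$. Letting $\gamma\to1$ and using Eq. (17), we obtain $\Lambda w_0\to\pi$. Equations (17) and (21) now give $L_\pm/\Lambda\to1$. Each arc thus has a single tip, so that $H=L_++L_-$ and $W=W_1$. This completes the proof of Eq. (6).

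In the original units the result reads

$$H\simeq2R_c\sqrt{\ln(t/\tau)},\qquad W\simeq\frac{\pi R_c}{2\sqrt{\ln(t/\tau)}}. \tag{24}$$

The initial shape is forgotten, and the aspect ratio grows as $(4/\pi)\ln(t/\tau)$. Locally the interface tends to a doubled line. A qualitatively similar approach to a doubled plane was constructed by Chen and Sun for unforced surfaces in three dimensions [12].

The needle also determines the outcome just above threshold. Fix a convex critical domain, such as the disk of radius $R_c$. Consider any smooth convex domain that contains it and has area $2\pi+\delta$. Under Eq. (3) the inclusion persists by the comparison principle, and convexity persists by Eq. (7). The two areas differ by $\delta e^t$. The width of the larger domain decreases to a limit $W_\infty$, which we evaluate as $\delta\to0$.

At $t_1=\frac12\ln(1/\delta)$ the excess area is $\delta^{1/2}$. The critical domain then has width below $1$, and hence a vertical chord longer than $1$. Suppose the larger domain protrudes sideways by a distance $r$ beyond the strip occupied by the critical one. The triangle joining this chord to the extreme point has area at least $r^2/[2(r+1)]$ outside the strip. Thus $r=O(\delta^{1/4})$, and from $t_1$ on the larger domain has width at most $[\pi+o(1)]/\Lambda(t_1)$.

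In particular its width is below $1$, so its length is at least $\delta e^t$. By the nesting of the intervals $e^{-t}[y_{\min},y_{\max}]$ we may assume, after a reflection, that $y_{\max}\ge\delta e^t/2$ and $y_{\min}\le0$ at all times. Start a tube at $t_2=2\ln(1/\delta)$, with $c=\Lambda(t_2)/2$ and $d=\Lambda(t_2)/4$. It stays strictly between $y_{\min}$ and $y_{\max}$, so the two walls of the larger domain cross it forever. At time $t_2$ they lie outside the straight walls (20) of the needle. Equation (12), applied to the inward displacement of each wall, keeps their gap at $Y=0$ above $w_0(t_2)-O(\Lambda(t_2)^{-2})$. Since $\Lambda(t_1)/\Lambda(t_2)\to1$, the two bounds agree:

$$W_\infty=\frac{\pi+o(1)}{\sqrt{2\ln\ln(1/\delta)}}. \tag{25}$$

*The final width vanishes at threshold, but only through a double logarithm of the excess area.*

The weighted length also bounds the cost of reaching the threshold. Add a forcing $\xi$ to the right side $V_0$ of Eq. (3), and assign to a history the action $S=\frac14\int dt\oint\xi^2ds$. Let $S_*$ be the infimum over smooth histories of a simple curve that start from vanishing perimeter and end with area $2\pi$. Continue such a history with $\xi=0$, and choose the origin for this continuation as before. Then

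$$\dot\Phi=-\oint gV_0(V_0+\xi)\,ds\le\frac14\oint\xi^2ds.$$

Equation (18) implies $S_*\ge2\sqrt{2\pi}$.

For an upper bound, take concentric circles, on which $V_0=R\sin^2\theta-1/R$. Let $\dot R$ equal the root mean square of $V_0$ over the circle. This gives

$$S=\pi\int_0^{\sqrt2}\left[\Big(1-R^2+\tfrac38R^4\Big)^{1/2}+1-\tfrac12R^2\right]dR\le\sqrt2\,\pi\left(\sqrt{\tfrac{19}{30}}+\tfrac23\right),$$

by the Schwarz inequality. Hence

$$5.01<S_*<6.50. \tag{26}$$

For thermal noise obeying the Einstein relation, the customary weak-noise theory [13] gives a history the weight $\exp(-\Sigma\ell S/k_BT)$, where $\Sigma$ is the line tension. Under that assumption, which is not proved here, Eq. (26) fixes the nucleation barrier $S_*\Sigma\ell\propto1/E$ to within 30%.

It remains to see how the area law changes at finite conductivity. Return to Eq. (2) with $0<\varepsilon\le1/2$. Let the charge be stationary initially, and choose a fixed origin so that $q=y$ at $t=0$. We consider a fixed time interval, for as long as the interface remains smooth and simple. The constants $K$ now depend only on this interval and on the initial curve. With $\alpha=1/(1-\varepsilon)$ and $z=\alpha y-q$, Eq. (2) gives

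$$y_t=y_{ss}+qn_y^2,\qquad z_t=\varepsilon^{-1}z_{ss}+\alpha qn_y^2. \tag{27}$$

By the maximum principle, $\alpha\max|y|+\max|z|$ grows at most as $e^{2\alpha t}$, so $y$, $z$ and $q$ are bounded by $K$. The stretching rate of the interface is $\kappa V\le q^2/4$, so the perimeter and the area are also bounded by $K$.

Let $\bar z$ be the mean of $z$ along the interface, and put $N^2=\oint(z-\bar z)^2ds$. Equation (27) and the Wirtinger inequality give $dN^2/dt\le-N^2/(K\varepsilon)+KN$. Initially $z=\alpha\varepsilon y$, and therefore $N\le K\varepsilon$ throughout. Finally, $\dot A=\alpha A-2\pi-\oint(z-\bar z)n_y\,ds$. It follows that, for every initial shape,

$$\big|A(t)-2\pi-(A_0-2\pi)e^t\big|\le K\varepsilon. \tag{28}$$

This estimate is not uniform in time. We have not proved a sharp threshold or the needle law for $\varepsilon>0$. All our results concern the phenomenological model (1), whose derivation from the lattice gas is a separate problem.

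In summary, when the interfacial charge is stationary, the area alone decides the fate of a domain, and the threshold is $2\pi CD/\nu E^2$ for every shape. The state separating collapse from growth is a needle that lengthens forever according to the universal law (24). This needle sets the final width of slightly supercritical convex domains and gives a lower bound on the action needed for nucleation.

---

[1] S. Katz, J. L. Lebowitz, and H. Spohn, Phys. Rev. B **28**, 1655 (1983); J. Stat. Phys. **34**, 497 (1984).

[2] B. Schmittmann and R. K. P. Zia, in *Phase Transitions and Critical Phenomena*, Vol. 17, edited by C. Domb and J. L. Lebowitz (Academic, New York, 1995).

[3] K.-t. Leung, B. Schmittmann, and R. K. P. Zia, Phys. Rev. Lett. **62**, 1772 (1989); R. Dickman, Phys. Rev. A **41**, 2192 (1990).

[4] G. Szabó, A. Szolnoki, and T. Antal, Phys. Rev. E **49**, 299 (1994); G. Szabó, A. Szolnoki, T. Antal, and I. Borsos, arXiv:cond-mat/9509122.

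[5] A. Szolnoki, T. Antal, and G. Szabó, *Critical domain size in a driven diffusive system*, arXiv:cond-mat/9603048.

[6] O. C. Schnürer and K. Smoczyk, J. Reine Angew. Math. **550**, 77 (2002); A. Borisenko and V. Miquel, J. Evol. Equ. **10**, 413 (2010).

[7] V. Miquel and F. Viñado-Lereu, *The curve shortening problem associated to a density*, arXiv:1503.02429.

[8] S. Cuthbertson, G. Wheeler, and V.-M. Wheeler, *Curve shortening flow with an ambient force field*, arXiv:2411.03579.

[9] S. Angenent, Ann. Math. **132**, 451 (1990); **133**, 171 (1991); J. A. Oaks, Indiana Univ. Math. J. **43**, 959 (1994).

[10] S. Angenent, J. Reine Angew. Math. **390**, 79 (1988).

[11] G. M. Lieberman, *Second Order Parabolic Differential Equations* (World Scientific, Singapore, 1996).

[12] J. Chen and A. Sun, *Mean curvature flow with multiplicity 2 convergence in $\mathbb R^3$*, arXiv:2312.17457.

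[13] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, New York, 1984).
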